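\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbf C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tp}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\vskip 3mm\noindent{\bf #1}\quad}
\begin{document}
\title{Classification of hermitian generalized Jordan\\
triple systems of finite order\\ and their Chern-Simons gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the hermitian generalized Jordan triple systems (HGJTSs) of finite
order with positive definite trace form, in finite and infinite dimensions and
without any ansatz for the product. In particular, we list all hermitian
$(\epsilon,\delta)$-Freudenthal-Kantor triple systems (HFKTSs). The only
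infinite-dimensional indecomposable systems are the Hilbert spaces with
$\tp{xyz}=(z,y)x$. We also determine the Chern-Simons gauge theories of the
finite-dimensional systems.
\end{abstract}

\vskip 3mm
\noindent{\bf Introduction}
\vskip 2mm

HGJTSs and HFKTSs were introduced by Kamiya and Sato \cite{KS1,KS2} to extend
the hermitian 3-algebras of membrane theory. In \cite{KS2} they considered the
ansatz
\begin{equation}\label{ansatz}
\tp{xyz}=a\,xy^\dagger z+b\,zy^\dagger x+c\,\bar yx^Tz .
\end{equation}
They stated that the fundamental identity amounts to $c(a+c)=0$ and the second
order identity to $a=\delta b$. Here we remove the ansatz, replace second order
by any finite order, and find all solutions.

The link between triple systems and graded Lie algebras ($\delta=1$) is due to
Kantor \cite{Kantor}. It was used to classify classical compact real systems in
\cite{KA}, and finite-dimensional K-simple complex trilinear systems of any
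order in \cite{CRS}. For Lie superalgebras ($\delta=-1$), order one is the case
of $N=6$ 3-algebras, settled in \cite{MFMR,Palm,CK}; see also \cite{Ric}. At
order two, the simple balanced systems are classified in \cite{EKO}, and the
related $N=5$ 3-algebras are treated in \cite{KP}. These works assume simplicity
or a symmetric metric of Faulkner's type \cite{Faulkner}. The axioms of an HGJTS
contain neither.

To our knowledge, three things below are new: the classification for
$\delta=-1$ at every order, the criterion for the trace form to be a metric, and
the classification in infinite dimensions. For $\delta=1$, Proposition B is an
antilinear version of the known theory. We rely on Kac's theory of Lie
superalgebras \cite{Kac}. Throughout, a hermitian metric is positive definite
and complete. We do not classify indefinite systems or systems of infinite
order.

\section{Definitions}

In this section, we fix the axioms and define the order of a triple system.

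Let $U$ be a complex Hilbert space, with $(x,y)$ linear in $x$. Let $\tp{xyz}$
be a continuous triple product, linear in $x,z$ and antilinear in $y$. For
$\delta=\pm1$ put $L(x,y)z=\tp{xyz}$ and $K(x,y)z=\tp{xzy}-\delta\tp{yzx}$. We
write $L(V,V)$ and $\tp{VVV}$ for linear spans. Consider the conditions
\begin{itemize}
\item[i)] $[L(x,y),L(z,w)]=L(\tp{xyz},w)+\epsilon L(z,\tp{yxw})$,
\item[ii)] $K(\tp{xyz},w)+K(z,\tp{xyw})+\delta K(x,K(z,w)y)=0$,
\item[iii)] $L(x,y)^*=L(y,x)$,
\item[iv)] $L(x,y)$ is of trace class and $(x,y)=\tr L(x,y)$.
\end{itemize}

\head{Definition.}
$U$ is a \emph{unitary GJTS} if i) with $\epsilon=-1$ and iii) hold. It is an
\emph{HGJTS} if iv) holds as well. It is an $(\epsilon,\delta)$-\emph{HFKTS} if
i)--iv) hold.
\vskip 3mm

If $\epsilon=1$, the trace of i) gives $2(\tp{xyz},w)=0$, so every
$(1,\delta)$-HFKTS is zero. Hence we take $\epsilon=-1$.

We call $U$ \emph{nondegenerate} if $\tp{xUU}=0$ implies $x=0$. Every HGJTS is
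nondegenerate. A \emph{sum} of systems means an orthogonal Hilbert sum with the
componentwise product. A nonzero system is \emph{indecomposable} if it is not a
sum of two nonzero ones. Isomorphisms are linear bijections preserving the
product.

For a unitary GJTS put $\g_1=U$ and $\g_0=L(U,U)$, and let
$\g_{-1}=\{y^*:y\in U\}$ be the conjugate space. Set
\[
[x,y^*]=L(x,y),\qquad [A,x]=Ax,\qquad [A,y^*]=-(A^*y)^*\qquad(A\in\g_0).
\]
Declare $\g_{\pm1}$ even if $\delta=1$ and odd if $\delta=-1$. By i) this is a
local Lie (super)algebra. Let $\g=\g(U)=\bigoplus\g_k$ be its minimal graded
extension \cite{Kac,Kantor,Palm}. It is generated by $\g_{\pm1}$, and for
$k\ge2$ no nonzero element of $\g_{\pm k}$ commutes with $\g_{\mp1}$.

By uniqueness, $*$ extends to an antilinear involution with
$[u,v]^*=[v^*,u^*]$. The map $\theta$, given by $-u^*$ on even elements and by
$iu^*$ on odd ones, is an antilinear automorphism with $\theta^2=1$.

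\head{Definition.}
The $\delta$-\emph{order} of $U$ is $\sup\{k:\g_k\ne0\}$.
\vskip 3mm

The Jacobi identity gives $[[x,y],z^*]=\delta K(x,y)z$ and
\[
[[x,[z,w]],y^*]=[\tp{xyz},w]+[z,\tp{xyw}]+\delta[x,K(z,w)y].
\]
So order one means $K=0$, and the HFKTSs are the HGJTSs of order at most two.
In general, by minimality, ``order at most $d$'' is an identity in the triple
product. It therefore passes to subsystems, sums and closures.

\section{Classification of HGJTSs and HFKTSs}

In this section, we construct the finite-dimensional systems and state the
results. The proofs follow in Sections 3 and 4.

If $\delta=1$, let $\s$ be a finite-dimensional simple complex Lie algebra. If
$\delta=-1$, let $\s$ be one of the basic classical Lie superalgebras
\[
sl(m|n)\ (m\ne n),\quad psl(n|n)\ (n\ge2),\quad osp(m|2n),\quad
D(2,1;\tau),\quad G(3),\quad F(4),
\]
with $\tau$ real. Fix a nondegenerate invariant form $\kappa$ that is real on
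the roots. For $psl(n|n)$ the roots are taken with respect to the diagonal of
$pgl(n|n)$.

Let $\Pi$ be any system of simple roots and $\Sigma\subset\Pi$ a nonempty
subset. For $\delta=-1$ we require $\Sigma$ to be the set of all odd simple
roots. Grade $\s$ by giving degree $1$ to $\Sigma$ and degree $0$ to
$\Pi\setminus\Sigma$, and put
\[
\sigma=\mbox{the sum of all roots of degree }1 .
\]
Choose generators $e_\alpha,f_\alpha$ ($\alpha\in\Pi$) with
$\kappa(e_\alpha,f_\alpha)=1$. Choose signs $\eta_\alpha$ freely for
$\alpha\in\Sigma$, and put $\eta_\alpha=\sgn\kappa(\alpha,\alpha)$ otherwise.
Since the Cartan matrix is real, $e_\alpha^*=\eta_\alpha f_\alpha$ defines an
antilinear involution with $[u,v]^*=[v^*,u^*]$. Define
\[
U(\s,\Sigma,\eta)=\s_1,\qquad \tp{xyz}=[[x,y^*],z].
\]
The real form $\{A\in\s_0:A^*=-A\}$ has compact semisimple part, and its center
acts diagonally with imaginary eigenvalues. So $\s_1$ has an inner product
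satisfying iii). Since $\s$ is simple, it is the algebra $\g$ of this system,
which is therefore indecomposable. The system is nondegenerate because
$\kappa(A,L(x,y))=\kappa(Ax,y^*)$ and no root vanishes on the Cartan
subalgebra.

\head{Theorem A.}
{\it Every HGJTS of finite $\delta$-order is a sum of indecomposable HGJTSs. The
indecomposable HGJTSs of finite $\delta$-order are exactly the following.
\begin{itemize}
\item[1)] The systems $U(\s,\Sigma,\eta)$ with
$\eta_\alpha\,\kappa(\sigma,\alpha)>0$ for all $\alpha\in\Sigma$.
\item[2)] The infinite-dimensional Hilbert spaces with $\tp{xyz}=(z,y)x$. They
have order two for both values of $\delta$.
\end{itemize}
Two systems in 1) are isomorphic if and only if their graded algebras are. A
family $U_i$ of such systems sums to an HGJTS of finite order if and only if the
orders, and the trace norms $\|L(x,y)\|_1$ for unit vectors $x,y\in U_i$, are
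bounded uniformly in $i$.}
\vskip 3mm

Thus a graded algebra $\s$ gives exactly one HGJTS if all
$\kappa(\sigma,\alpha)$, $\alpha\in\Sigma$, are nonzero, and gives none
otherwise. In finite dimensions the trace axiom can be weakened.

\head{Proposition B.}
{\it The finite-dimensional nondegenerate unitary GJTSs of finite
$\delta$-order are, up to isomorphism, the finite sums of systems
$U(\s,\Sigma,\eta)$ with arbitrary signs on $\Sigma$.}
\vskip 3mm

At order at most two the list is short. Let $M_{m,n}$ be the space of complex
$m\times n$ matrices, $y^\dagger=\bar y^T$, and $J$ the standard symplectic
matrix.

\head{Proposition C.}
{\it Up to coincidences of small rank and symmetries of the parameters, the
finite-dimensional indecomposable $(-1,-1)$-HFKTSs are:
\begin{itemize}
\item[a)] $M_{m,n}$ with $m<n$ and $\tp{xyz}=xy^\dagger z-zy^\dagger x$;
\item[b)] $M_{p,q}\oplus M_{q,r}$ with $|p-r|\ne q$ and
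\begin{align*}
\tp{xyz}_1&=\eta_1(x_1y_1^\dagger z_1-z_1y_1^\dagger x_1)+\eta_2z_1x_2y_2^\dagger,\\
\tp{xyz}_2&=\eta_2(z_2y_2^\dagger x_2-x_2y_2^\dagger z_2)+\eta_1y_1^\dagger x_1z_2,
\end{align*}
where $\eta_1=\sgn(q-p+r)$ and $\eta_2=\sgn(q+p-r)$;
\item[c)] $M_{m,n}$ with $\tp{xyz}=zy^\dagger x-xy^\dagger z+\bar yx^Tz$;
\item[d)] $M_{2m,n}$ with $\tp{xyz}=zy^\dagger x-xy^\dagger z+J\bar yx^TJ^{-1}z$;
\item[e)] one system of dimension $4$ for each $sl(2)$ factor of $D(2,1;\tau)$,
$\tau$ real; one of dimension $7$ from $G(3)$; two of dimension $8$ from $F(4)$.
\end{itemize}
The finite-dimensional indecomposable $(-1,1)$-HFKTSs correspond to the pairs
$(\s,\Sigma)$ whose highest root has degree at most two, except for
$sl(p+q+r)$ with three blocks of sizes $p,q,r$ and $|p-r|=q$.}
\vskip 3mm

For the ansatz (\ref{ansatz}), the condition $a=\delta b$ of \cite{KS2} is
necessary for any finite order.

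\head{Proposition D.}
{\it Let $m\ge3$, $n\ge2$, and let $a,b,c$ be real with $c(a+c)=0$. If
$a\ne\delta b$, then (\ref{ansatz}) has infinite $\delta$-order on $M_{m,n}$.}

\head{Remark.}
Every order occurs for both values of $\delta$. Type $sl$ with blocks of sizes
$n_0,\dots,n_k$ has order $k$, and
\begin{equation}\label{typeA}
\kappa(\sigma,\alpha_i)=\pm\big((n_i-n_{i-2})+\delta(n_{i-1}-n_{i+1})\big),
\qquad n_{-1}=n_{k+1}=0,
\end{equation}
where $\alpha_i$ joins the blocks $i-1$ and $i$. These numbers are nonzero for
$n_i=3^i$.

Two entries of \cite[Proposition C]{KS2} need care. Its case c), on square
matrices, has zero trace form, so for $n\ge2$ it falls under Proposition B
rather than Theorem A. In its case d) the sign of the last term must be reversed
to satisfy $c(a+c)=0$. It is then the negative of our c).

\section{Proofs in finite dimensions}

In this section, we prove Propositions B, C, D and the finite-dimensional part
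of Theorem A. We begin with the usual string computation, which holds in any
dimension.

\head{Lemma 1.}
{\it Let $U$ be a unitary GJTS of finite order. Let $u,v\in\g$ be nonzero and
homogeneous, with $\deg u\ne0$, and put $h=[u,u^*]$. Suppose that
$[h,u]=\lambda u$, $[h,v]=\mu v$ and $[u,[u^*,v]]=0$. Define
\[
c_j=-j\Big(\mu+\frac{j-1}2\lambda\Big)\ \ (u\mbox{ even}),\qquad
c_{2i}=i\lambda,\ \ c_{2i+1}=\mu+i\lambda\ \ (u\mbox{ odd}).
\]
If $j\ge1$ is least with $(\ad u)^jv=0$, then $c_j=0$. In particular:
(a) $\mu=\lambda\ne0$ is impossible; (b) if $\mu=0\ne\lambda$, then $[u,v]=0$;
(c) if $u$ is even and $\lambda=0$, then $\mu=0$.}

\begin{proof}
Put $v_j=(\ad u)^jv$. The Jacobi identity and induction give
$[u^*,v_j]=c_jv_{j-1}$ for $j\ge1$. By finite order, some $v_j$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition D]
Suppose the order is finite. Take $x=vw^\dagger$ with unit vectors $v,w$ and
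$v^Tv=0$. We apply Lemma 1 with $u=x$, so that $\lambda=a+b$. Put
$x'=v'w^\dagger$ and $x''=vw'^\dagger$, with nonzero $v'\perp v,\bar v$ and
$w'\perp w$. Then $hx'=bx'$ and $hx''=ax''$.

If $a=0$ then $L(x',x)=0$, and if $b=0$ then $L(x'',x)=0$. Both contradict
Lemma 1(a). So $ab\ne0$. Now $L(x',x)$ and $L(x'',x)$ are nonzero, commute with
$x^*$, and have $\mu=-a$ and $\mu=-b$. For $\delta=1$, the numbers $2a/\lambda$
and $2b/\lambda$ are then positive integers with sum $2$, so $a=b$. For
$\delta=-1$ and $\lambda\ne0$, the numbers $a/\lambda$ and $b/\lambda$ would be
positive integers with sum $1$. Hence $a=\delta b$ in both cases.
\end{proof}

We use the following facts on finite-dimensional complex Lie superalgebras
\cite{Kac,Cheng,Musson}, together with the standard lists of roots.
\begin{itemize}
\item[(K1)] A semisimple Lie superalgebra has finitely many minimal ideals. Each
has the form $\s\otimes\Lambda(n)$, with $\s$ simple and $\Lambda(n)$ a Grassmann
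algebra.
\item[(K2)] A simple one with nonzero odd part is basic classical (with $\tau$
complex), or is $psq(n)$, $spe(n)$, $W(n)$ ($n\ge3$), $S(n)$, $\tilde S(n)$
($n\ge4$) or $H(n)$ ($n\ge5$).
\item[(K3)] All derivations of a basic classical algebra are inner, except for
even derivations of $psl(n|n)$. There a maximal torus of derivations is the
diagonal of $pgl(n|n)$, and for $n=2$ the even derivations form
$\s_{\bar0}\oplus sl(2)$. Even derivations of $psq(n)$ are inner. A maximal torus
of derivations of $H(n)$ is spanned by a Cartan subalgebra of $so(n)$ and the
standard degree derivation.
\item[(K4)] Every positive system of a basic classical algebra has a linearly
independent set of simple roots. It presents the algebra as a contragredient one
modulo its center.
\end{itemize}

\begin{proof}[Proof of Proposition B]
Let $U$ be as in the statement. Then $\g$ is finite-dimensional. We use two
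observations.
\begin{itemize}
\item[(P)] A $*$-stable subspace of $\g_0$ consisting of ad-nilpotent elements is
zero. Indeed, it is spanned by self-adjoint nilpotent operators on $U$.
\item[(T)] A nonzero graded ideal meets $\g_1$ or $\g_{-1}$, by minimality. By
nondegeneracy it also meets $\g_0$.
\end{itemize}

\emph{Step 1: $\g$ is semisimple.} Otherwise the last nonzero derived ideal of
the radical is abelian. It is stable under all linear and antilinear
automorphisms, so it is graded and $*$-stable. This contradicts (P) and (T).

\emph{Step 2: minimal ideals are simple.} Let $I=\s\otimes\Lambda(n)$ be one. The
connected group $\C^\times$ defining the grading permutes the finitely many
minimal ideals, so $I$ is graded. Take $0\ne A\in I_0$. Then
$0\ne A^*AU\subset I\cap I^*$, so $I^*=I$.

Let $\Lambda^+$ be the maximal ideal of $\Lambda(n)$. The radical
$R=\s\otimes\Lambda^+$ of $I$ is graded and $*$-stable, and it acts nilpotently
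on $\g$. So $R_0=0$ by (P).

The supercentroid of $I$ is $\Lambda(n)$, since that of $\s$ is $\C$. It inherits
the grading, with odd elements in odd degrees, and conjugation by $\theta$
reverses degrees. Suppose $n>0$. Choose a homogeneous
$\chi\in\Lambda^+\setminus(\Lambda^+)^2$, and put $\chi'=\theta\chi\theta$. Their
degrees are odd and opposite, so they are independent modulo $(\Lambda^+)^2$.
Hence $\chi\chi'$ has degree $0$ and is not in $(\Lambda^+)^3$. Since
$A\notin R$, we get $0\ne\chi\chi'A\in R_0$, a contradiction. So $I=\s$.

\emph{Step 3: for $\delta=-1$, $\s$ is basic classical.} For either $\delta$, let
$\h$ be a maximal commutative $*$-stable subspace of $\s_0$. Its centralizer in
$\s_0$ is spanned by self-adjoint elements, and so equals $\h$. Self-adjoint
elements of $\h$ are diagonalizable with real eigenvalues on $\g_{\pm1}$, hence
on $\g$. Thus $*$ sends each $\h$-weight to its negative.

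Let $E$ be the grading derivation of $\s$, and $\mathfrak t$ a maximal torus of
even derivations containing $E$ and $\ad\h$. Then
$\mathfrak t\cap\ad\s=\ad\h$. Maximal tori are conjugate, so we may take
$\mathfrak t$ and $\h$ to be the standard ones.

Let $\delta=-1$. By (T), $\s$ has a nonzero odd part. In $spe(n)$, the weight
$2\varepsilon_1$ is a root and its negative is not. The same holds for
$\varepsilon_1+\varepsilon_2-\varepsilon_3$ in $W(n)$, $S(n)$ and $\tilde S(n)$.
These algebras are therefore excluded.

For $psq(n)$ we have $E\in\ad\h$ by (K3). The same holds for $H(n)$. Indeed, $E$
and $\ad\h$ are traceless on $\s$ by the symmetry $*$, whereas the standard
degree derivation has trace
\[
\sum_{j=1}^{n-1}\binom nj(j-2)=\tfrac12(2^n-2)(n-4)\ne0 .
\]
In both cases the centralizer of $\h$ in $\s$ then lies in $\s_0$ and equals
$\h$. But $psq(n)$ has odd vectors of weight zero. In $H(n)$, with Witt
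coordinates, $\xi_1\xi_{-1}\xi_2\xi_{-2}$ has weight zero and is not in $\h$. So
both are excluded.

\emph{Step 4: decomposition.} The algebra $\g$ acts faithfully on the sum of its
minimal ideals $\s^{(i)}$. Its generators $\g_{\pm1}$ act by inner derivations,
by (K3) when $\delta=-1$. So $\g=\bigoplus\s^{(i)}$ and
$U=\bigoplus\s^{(i)}_1$. The summands are orthogonal, because
$\s^{(i)}_1=\s^{(i)}_0\s^{(i)}_1$ and $\s_0^{(i)}$ kills the other summands.

\emph{Step 5: the normal form.} We may assume that $*$ sends each
$\mathfrak t$-root to its negative. This is clear when $\h$ and $E$ separate the
roots, which fails only for $psl(2|2)$ with $E$ inner. In that case $\theta$
defines a real form of the outer $sl(2)$. Both real forms contain elliptic
elements. So this $sl(2)$ contains a semisimple $D\ne0$ with real eigenvalues and
$\theta D\theta=-D$, and we take $\mathfrak t=\ad\h+\C D$.

Choose a positive system containing all roots of positive degree, with simple
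roots $\Pi$. Since $\s_1$ generates $\bigoplus_{k>0}\s_k$, every simple root has
degree $0$ or $1$. Let $\Sigma$ consist of those of degree $1$. For $\delta=-1$
these are the odd ones.

Write $e_\alpha^*=c_\alpha f_\alpha$. The element $[e_\alpha,e_\alpha^*]$ has real
eigenvalues, so $c_\alpha\kappa(\alpha,\beta)$ is real for all
$\alpha,\beta\in\Pi$. The Dynkin diagram is connected. Hence, after one rescaling
of $\kappa$, all $c_\alpha$ and $\kappa(\alpha,\beta)$ are real. In particular
$\tau$ is real. Rescaling the generators gives $c_\alpha=\pm1$. For
$\alpha\notin\Sigma$ and $e=e_\alpha$, traces on $U$ give
\[
0<\tr[e,e^*]^2=c_\alpha\kappa(\alpha,\alpha)\tr ee^* .
\]
So $\s_1=U(\s,\Sigma,\eta)$ with $\eta_\alpha=c_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem A in finite dimensions]
By Proposition B it remains to compute the trace form of $U(\s,\Sigma,\eta)$. For
$\alpha\in\Sigma$, let $U_\alpha$ be the sum of the root spaces of degree one
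whose root contains $\alpha$. It is generated over $\s_0$ by the lowest weight
vector $e_\alpha$, so it is irreducible. For $\alpha\ne\beta$ we have
$L(U_\alpha,U_\beta)=0$, because no root has coefficients of both signs.

The trace of i) shows that the form $\tr L(x,y)$ satisfies iii). By Schur's lemma
it is a multiple of the inner product on each $U_\alpha$. Finally,
\begin{equation}\label{trace}
\tr L(e_\alpha,e_\alpha)=\eta_\alpha\,\sigma([e_\alpha,f_\alpha])
=\eta_\alpha\,\kappa(\sigma,\alpha).
\end{equation}
This gives the criterion in 1).

A system determines its graded algebra. Conversely, for a fixed graded algebra,
any two choices of $(\mathfrak t,\Pi)$ are conjugate under automorphisms
preserving the grading. This follows from the conjugacy of maximal tori in the
centralizer of $E$, and of positive systems of $\s_0$. The signs are then fixed by
(\ref{trace}).
\end{proof}

For the classical types we use the natural module $N$; for $psl(n|n)$ we mean
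that of $sl(n|n)$. Its weights are the $\varepsilon_i$ in type $sl$. Otherwise
they are the $\pm\varepsilon_i$, and possibly $0$ with multiplicity one. We
normalize $\kappa(\varepsilon_i,\varepsilon_j)=\pm\delta_{ij}$. The roots are the
differences $p-q$ of distinct weights of $N$, except possibly those with $q=-p$.

The grading of $\s$ comes from a grading
\begin{equation}\label{natural}
N=N_0\oplus\dots\oplus N_k .
\end{equation}
All $N_i$ are nonzero, because $N$ is irreducible and $\s_{\pm1}$ generate $\s$.
The order is $k$ in type $sl$. In the other types $N_i$ is dual to $N_{k-i}$, and
the order is $k$ or $k-1$. For $\delta=-1$ the parities of the $N_i$ alternate.

\begin{proof}[Proof of Proposition C]
Let $\delta=-1$. In type $sl$ we have $k=1$ or $2$. Block multiplication gives
the products a) and b). Their trace forms are $(n-m)\tr xy^\dagger$ and
\[
\eta_1(q-p+r)\tr x_1y_1^\dagger+\eta_2(q+p-r)\tr x_2y_2^\dagger .
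\]
In type $osp$, dual spaces have the same parity, so $k$ is even and hence $k=2$.
The space $N_1$ is orthogonal or symplectic. Accordingly $\s_1$ is the subsystem
$x_1=x_2^T$ or $x_1=x_2^TJ^{-1}$ of b), with $p=r$ and $\eta_1=\eta_2=1$. This
gives c) and d), with trace forms $m\tr xy^\dagger$ and $2m\tr xy^\dagger$.

In the exceptional types, order at most two means that all odd roots have degree
$\pm1$. For $D(2,1;\tau)$ and $F(4)$ the odd roots are
$\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_l)$, with $l=3$ and $4$. So exactly
one $\varepsilon_i$ has nonzero degree. Up to the Weyl group this leaves three and
two choices. For $G(3)$ the odd roots are $\pm\varepsilon_0$ and
$\pm\varepsilon_0\pm\varepsilon_j$ ($j=1,2,3$), so only $\varepsilon_0$ has nonzero
degree. In each case $\sigma$ is a nonzero multiple of the distinguished
$\varepsilon_i$, and $\kappa(\sigma,\alpha)\ne0$.

Let $\delta=1$. If $\kappa(\sigma,\alpha)$ is the same for all $\alpha\in\Sigma$,
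it equals $\kappa(\sigma,\sigma)/\dim U\ne0$. This covers $|\Sigma|=1$. By diagram
symmetry it also covers $\{\alpha_1,\alpha_6\}$ in $E_6$ and
$\{\alpha_{n-1},\alpha_n\}$ in $D_n$. For $\{\alpha_1,\alpha_n\}$ in $D_n$,
$n\ge4$, we have
$\sigma=(n-1)\varepsilon_1+(n-3)\sum_{i\ge2}\varepsilon_i$, and the two values are
$2$ and $2(n-3)$. Up to symmetry, only $sl$ with three blocks remains. There
(\ref{typeA}) gives the values $q\pm(p-r)$.
\end{proof}

\section{Proof in infinite dimensions}

In this section, we complete the proof of Theorem A. Let $U$ be an HGJTS of order
$d<\infty$. The difficulty is that subsystems need not inherit iv), or even
nondegeneracy. We show that enough of them are nondegenerate. Put $h_x=L(x,x)$.
By iv), $h_x\ne0$ for $x\ne0$.

Let $G$ be the closure of $L(U,U)$ in the operator norm. It is a $*$-stable Lie
algebra of compact operators, and
\begin{equation}\label{der}
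[A,L(x,y)]=L(Ax,y)-L(x,A^*y)\qquad(A\in G).
\end{equation}
Let $\h$ be a maximal commutative $*$-stable subspace of $G$. It is its own
centralizer. Its joint eigenvectors in $U$, called \emph{weight vectors}, span a
dense subspace.

A \emph{root vector} is a nonzero $e\in G$ with $[h,e]=\beta(h)e$ for all $h\in\h$
and some $\beta\ne0$. Let $x,y$ be weight vectors. By (\ref{der}), $L(x,y)\in\h$ if
their weights agree. Otherwise $L(x,y)$ is zero or a root vector. The next proof
follows the root theory of $L^*$-algebras \cite{Schue}.

\head{Lemma 2.}
{\it A root vector $e$ with root $\beta$ is nilpotent, and
$\beta([e,e^*])\ne0$. Finitely many weight vectors generate a finite-dimensional
subsystem.}

\begin{proof}
If $e^j\ne0$, then $j|\beta(h)|\le2\|h\|$ for all $h\in\h$. So $e$ is nilpotent.
Put $t=[e,e^*]\in\h$. If $\beta(t)=0$, then $e$ and $e^*$ preserve the eigenspaces
of $t$. Taking traces on those with nonzero eigenvalue gives $t=0$. Then $e$ is
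normal and nilpotent, which is impossible.

Thus $e,e^*,t$ span an $sl(2)$, and each weight vector generates a
finite-dimensional module for it. The eigenvalues of $t$ lie in
$\frac12\beta(t)\mathbf Z$. Since $t$ is compact, it has finite rank. Its range
generates a finite-dimensional module. On the orthogonal complement $e$ is normal,
hence zero. So $e$ has finite rank.

If $e'$ has the same root, then $\tr(h[e',e^*])=\beta(h)\tr e'e^*$. So
$\tr e'e^*=0$ would imply $[e',e^*]=0$. Then $e'$ would be a lowest weight vector
of weight $2$ in a finite-dimensional $sl(2)$-module, which is impossible. Hence
root spaces are one-dimensional.

The element $t_\beta=t/\tr ee^*$ satisfies $\tr(ht_\beta)=\beta(h)$. So
$\gamma(t_\beta)=\tr t_\gamma t_\beta$ is a positive definite form on the real
span of the roots. A root $\gamma$ in the span of roots $\beta_1,\dots,\beta_l$ is
therefore determined by the numbers $\gamma(t_{\beta_i})$. Since $\gamma$ is a
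difference of weights, each of these numbers lies in a fixed finite set. Thus a
finite-dimensional space contains only finitely many roots.

Let $X$ be a finite set of weight vectors and $P$ the real span of their weights.
Let $F$ be the sum of the ranges of all root vectors with root in $P$. It is
finite-dimensional. By induction, each nonzero iterated product of elements of $X$
has weight in $P$, and is a multiple of an element of $X$ or lies in $F$.
\end{proof}

\head{Lemma 3.}
{\it If $x,z$ are weight vectors with $L(x,z)=0$ and $h_xz=0$, then $h_zx=0$.}

\begin{proof}
Suppose $h_zx=\rho x$ with $\rho\ne0$, and let $h_xx=\lambda x$. The even element
$u=[x,z]\in\g_2$ satisfies
\[
[u,x^*]=0,\qquad [u,z^*]=-\rho x,\qquad [u,u^*]=-\rho h_x .
\]
In particular $u\ne0$. Lemma 1(b), applied to $x$ and $z$, gives $\lambda=0$. So
$h_x$ commutes with $u$ and $u^*$. Take an eigenvector of $h_x$ with nonzero
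eigenvalue, and let $v$ be its last nonzero image under powers of $\ad u^*$. The
pair $u,v$ contradicts Lemma 1(c).
\end{proof}

Call a subsystem \emph{good} if it is finite-dimensional, nondegenerate and
spanned by weight vectors. Proposition B applies to it.

\head{Lemma 4.}
{\it Every finite set $X$ of weight vectors lies in a good subsystem. Every weight
vector of a good subsystem lies in one of its indecomposable summands.}

\begin{proof}
Let $V$ be any finite-dimensional subsystem spanned by weight vectors. Put
$Z=\{w\in V:\tp{wVV}=0\}$ and $\h_V=\h\cap L(V,V)$. By (\ref{der}), $Z$ is stable
under $\h$ and $L(V,V)$. We claim that $\tp{VVZ}=0$.

Let $w\in Z$ and $y\in V$ be weight vectors. The operator $L(w,y)$ and its adjoint
vanish on $V$. By (\ref{der}), $L(w,y)$ commutes with $L(V,V)$, so it is normal.
If the two weights differ, it is also nilpotent, hence zero, and Lemma 3 gives
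$h_yw=0$. If they agree, then $[y,[y^*,w]]=0$, and Lemma 1(a) gives $h_yw=0$.

By polarization the $h_y$ span $\h_V$, so $\h_V$ kills $Z$. Each root vector in
$L(V,V)$ is then normal and nilpotent on $Z$, so it kills $Z$ too. This proves the
claim.

Thus $V$ is the sum of $Z$, with zero product, and the good subsystem
$V'=V\cap Z^\perp$. By Lemma 2, no root of $L(V,V)$ vanishes on $\h_V$. So $\h_V$
restricts to a Cartan subalgebra of $\g(V')_0$. By Proposition B, the weights of
each summand of $V'$ are nonzero on the Cartan subalgebra of that summand, and zero
on the others. The weights of $Z$ vanish on $\h_V$. Hence each weight vector of $V$
lies in $Z$ or in one summand of $V'$. This proves the second assertion.

For $x\in X$ choose a weight vector $z_x$ with $h_xz_x\ne0$. Let $V$ be generated
by $X$ and the $z_x$. No $x\in X$ lies in $Z$, so $X\subset V'$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
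Let $\mathcal Y$ be the set of indecomposable good subsystems. By Lemma 4, the
summands of a good subsystem belong to $\mathcal Y$. Moreover, finitely many members
of $\mathcal Y$ lie in a common good subsystem, each within one summand.

Hence lying in a common member of $\mathcal Y$ is an equivalence relation on
$\mathcal Y$, and each class is directed. Different classes are orthogonal, and
mixed products vanish. So $U$ is the sum of the closures of the unions of the
classes. Each closure is an HGJTS, and the finite-dimensional ones belong to
$\mathcal Y$.

We may now assume that there is one class and that $\dim U=\infty$. Consider only
those $Y\in\mathcal Y$ with $\dim Y>248$. Every finite set of weight vectors lies in
one of them. Their algebras $\g(Y)$ are classical, and their weight vectors are root
vectors of $\g(Y)$. In (\ref{natural}) we have $k\le d+1$.

\emph{The ranks of the $h_x$, for weight vectors $x$, are uniformly bounded.} If
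$x\in Y$ has root $\alpha$, the eigenvalues of $h_x$ on $Y$ are proportional to the
numbers $\kappa(\alpha,\beta)\in\{0,\pm1,\pm2,\pm4\}$. So the moduli of any two
nonzero eigenvalues of $h_x$ on $U$ differ by a factor at most $4$. By compactness,
$h_x$ has finite rank.

The Weyl group of $\g(Y)_0$ is realized by products of operators $\exp A$ with
$A=-A^*\in L(Y,Y)$. By (\ref{der}) these are automorphisms of all of $U$. So the rank
of $h_x$ is constant on Weyl orbits. For each $i$, the roots $p-q$ with $p$ a weight
of $N_{i+1}$ and $q$ a weight of $N_i$ form at most two orbits. Hence the rank takes
at most $2d+2$ values on the weight vectors of $Y$, and therefore on those of $U$.
Let $r$ be its maximum.

\emph{The bound on the blocks.} Suppose that $N_{i-1}\oplus N_{i+1}$ has a nonzero
weight $p$. For each weight $q\ne-p$ of $N_i$, one of $\pm(p-q)$ is a root of degree
one. Fix one such $q_0$. For $q\notin\{-p,q_0,-q_0\}$ we have
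\[
\kappa(p-q_0,p-q)=\kappa(p,p)\ne0 .
\]
Therefore $\dim N_i\le r+3$. If this applies to every $i$, then
$\dim N\le(d+2)(r+3)$.

So for all sufficiently large $Y$, some $N_{i-1}\oplus N_{i+1}$ has only the weight
zero. That weight occurs once, in the middle degree. This forces $k=2$ and
$\dim N_1=1$. Then $\g(Y)$ is $so(2n+1)$ or $osp(1|2n)$, with $\g(Y)_0=gl(n)$ and
$Y=\C^n$. Its product is $\tp{xyz}=c\,(z,y)x$. The constant $c$ is independent of
$Y$, since the family is directed. By continuity the formula holds on $U$, and iv)
gives $c=1$.

Conversely, this product satisfies iii) and iv) on any Hilbert space. Every
finite-dimensional subspace is a subsystem of the kind just described. So i) holds,
and the order is two for both values of $\delta$.

Finally, let $C_i$ be the supremum of $\|L(x,y)\|_1$ over unit vectors of $U_i$. In
a sum, $\|L(x,y)\|_1=\sum_i\|L(x_i,y_i)\|_1$. This is finite for all square-summable
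$x,y$ if and only if $\sup C_i<\infty$. In that case the product is continuous and
iv) holds. The order of the sum is the supremum of the orders.
\end{proof}

\section{Chern-Simons gauge theories}

In this section, we apply the classification to field theory. Let $U$ be a
finite-dimensional HGJTS. As in \cite{KS2}, the gauge algebra $\mathfrak k$ is the
real span of the operators $L(x,y)-L(y,x)$. The construction of \cite{Faulkner,MFMR}
ties the Chern-Simons term to the triple product through a symmetry that is imposed
there as an axiom. At finite order it is automatic.

\head{Proposition E.}
{\it If $U$ has finite order, there are a nondegenerate hermitian form $B$ on $U$
and a nondegenerate invariant symmetric form $\kappa$ on $L(U,U)$, real on
$\mathfrak k$, such that
\begin{equation}\label{metric}
B(\tp{xyz},w)=\kappa(L(x,y),L(z,w)).
\end{equation}
This fails for some HGJTSs of infinite order.}

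\begin{proof}
On each summand put $B(x,y)=\kappa(x,y^*)$. Invariance gives
$\kappa(A,L(z,w))=B(Az,w)$, which is (\ref{metric}). The $U_\alpha$ are
$B$-orthogonal. On each of them $B$ is a real multiple of the inner product, by
Schur's lemma and $B(e_\alpha,e_\alpha)=\eta_\alpha$. The $L(z,z)$ span the
self-adjoint elements over $\mathbf R$, so $\kappa$ is real on $\mathfrak k$.

For the last assertion, take a basis $u_1,u_2,u_3$ of $\C^3$ and numbers
$a_{ij}>0$. Put $L(u_i,u_i)u_j=a_{ij}u_j$, and $L(u_i,u_j)=0$ for $i\ne j$. With its
trace form this is an HGJTS. Equation (\ref{metric}) would make $B$ diagonal, with
$a_{ij}B(u_j,u_j)=a_{ji}B(u_i,u_i)$. This is impossible when
$a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$.
\end{proof}

Let $Z$ take values in $U$ and $A_\mu$ in $\mathfrak k$, and put
$D_\mu Z=\partial_\mu Z+A_\mu Z$. For a $\mathfrak k$-invariant potential $V$, each
system of finite order gives the action
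\[
S=\int d^3x\Big(-(D_\mu Z,D^\mu Z)+V(Z)
+\epsilon^{\mu\nu\lambda}\kappa\big(A_\mu,\tfrac12\partial_\nu A_\lambda
+\tfrac16[A_\nu,A_\lambda]\big)\Big).
\]
It is invariant under the infinitesimal transformations
$Z\mapsto Z+\Lambda Z$ and
$A_\mu\mapsto A_\mu-\partial_\mu\Lambda+[\Lambda,A_\mu]$. The kinetic term uses the
positive trace form, while $B$ may be indefinite.

By Theorem A, the gauge algebra of an indecomposable system is the compact form of
$\s_0$. The matter consists of one irreducible multiplet $U_\alpha$ for each
$\alpha\in\Sigma$. The ratios of the Chern-Simons couplings are those of the
invariant form of $\s$. For the $(-1,-1)$-HFKTSs of Proposition C, the complete list
is
\[
\begin{array}{c|l|l}
 & \mbox{gauge algebra} & \mbox{matter}\\ \hline
\mbox{a)} & su(m)\oplus su(n)\oplus u(1) & (m,\bar n)\\
\mbox{b)} & su(p)\oplus su(q)\oplus su(r)\oplus u(1)^2 & (p,\bar q,1)\oplus(1,q,\bar r)\\
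\mbox{c)} & so(m)\oplus u(n) & (m,\bar n)\\
\mbox{d)} & usp(2m)\oplus u(n) & (2m,\bar n)\\
D(2,1;\tau) & su(2)\oplus su(2)\oplus u(1) & (2,2)\\
G(3) & G_2\oplus u(1) & 7\\
F(4) & so(7)\oplus u(1) & 8\\
F(4) & so(5)\oplus su(2)\oplus u(1) & (4,2)
\end{array}
\]
In b), one $u(1)$ is absent when $q=p+r$. Case c) with $m=1$ is the $u(n)$ theory of
\cite{KS2} with a single flavor. By Theorem A, its limit $n\to\infty$ is the only
kind of infinite-dimensional indecomposable HGJTS of finite order.

\end{document}
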